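\documentclass[letterpaper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\qedsymbol}{{\bf QED}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Bumping Schemes, Words and Matrices]{BUMPING SCHEMES\\
applied to\\ WORDS AND MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garsia and McLarnan attached a Robinson-Schensted algorithm for permutations to
every bumping scheme, and left open whether these algorithms extend to words.
We show that all of them do. If ties between equal letters are suitably broken
before each insertion, the unchanged algorithm gives a bijection between words
and pairs consisting of a column-strict and a standard tableau of the same
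shape. We then determine the schemes for which ties can be broken once and for
all, compatibly with the standardization of tableaux. They correspond to the
order ideals of a poset on the edges of the Young lattice, and there are
continuum many of them. Each one yields a symmetric Knuth correspondence for
matrices, a dual correspondence, and their common generalization to signed
alphabets.
\end{abstract}

\maketitle

\section*{Introduction}

Schensted's insertion algorithm [13] matches permutations with pairs of standard
tableaux of equal shape, and so proves
\begin{equation}
n!=\sum_{\lambda\vdash n}f_\lambda^2\;.\tag{I.1}
\end{equation}
Much of its usefulness comes from its tolerance of repeated letters. Applied to
words it proves the Schur function identity
\begin{equation}
(x_1+\cdots+x_N)^n=\sum_{\lambda\vdash n}f_\lambda\,s_\lambda(x)\;,\tag{I.2}
\end{equation}
and in Knuth's version [8] for matrices it proves the Cauchy identity
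\begin{equation}
\prod_{a,b}\frac1{1-x_ay_b}=\sum_\lambda s_\lambda(x)\,s_\lambda(y)\;.\tag{I.3}
\end{equation}
Neither extension needs a new algorithm. One breaks the ties between equal
letters, runs the algorithm for permutations, and restores the ties.

Garsia and McLarnan [6] found continuum many insertion algorithms proving (I.1).
There is one for each {\it bumping scheme}, that is, for each way of injecting
the removable squares of every shape into its addible squares. At the end of
their paper they raise the question whether these algorithms extend to words.

Fomin's growth diagrams [4] provide a general setting for such algorithms.
Fomin [5] also showed that any family of local bijections for horizontal strips
gives a proof of (I.3); see [10,14] as well. As soon as letters repeat, however,
these local bijections are new data, unrelated to the bumping scheme. They
supply bijections which agree with a given one on permutations, but they do not
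tell us whether the given algorithm can process a word. To our knowledge, this
has been shown only for row and column insertion, which lead to the
correspondences of Knuth and Burge [3,8] and their duals; see [9,10,12]. Versions
for alphabets with even and odd letters appear in [1,11]. Borodin and Petrov
[2,~\S7] constructed insertions for words which mix row and column bumping. Their
rules resemble the ordered schemes below, but the mixture is prescribed
separately for each letter, whereas a bumping scheme sees only the shape.

We shall prove two results. Theorem~1 answers the question of Garsia and
McLarnan: {\it every\/} one of their algorithms proves (I.2), provided that ties
are broken afresh before each insertion. A suitable way of breaking them can be
found in polynomial time. An example shows that the proviso cannot be dropped,
and that the same statement is false for (I.3).

Theorem~2 determines exactly when the classical procedure works, in which ties
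are broken only once and the output is a pair of standardized tableaux. The
schemes with this property form a distributive lattice with continuum many
elements, whose two extremes are row and column insertion. There are no
intermediate cases. If a scheme handles the words having a single pair of equal
letters, then it handles all matrices, over all signed alphabets, and in exactly
one way.

Section~1 recalls the algorithms and fixes notation, and Section~2 contains the
results and examples. Apart from the elementary facts in Section~1, the proofs
of the two theorems use only Hall's marriage theorem [7] and its usual
algorithmic form.

\section{Background}

We draw Ferrers diagrams with the longest row at the bottom. The square $(i,j)$
lies in row $i$ and column $j$, and its {\it content\/} is $j-i$. For squares
$x,y$ we write $x<y$ if $x$ has the smaller content. The sets $\Add(\lambda)$
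and $\Rem(\lambda)$ of addible and removable squares of a shape $\lambda$
interlace:
\begin{equation}
a_0<r_1<a_1<\cdots<r_k<a_k,\qquad a_i\in\Add(\lambda),\quad
r_i\in\Rem(\lambda).\tag{1.1}
\end{equation}
An {\it edge\/} of the Young lattice is a pair $\lambda\to\lambda+x$ with
$x\in\Add(\lambda)$. Its content is that of $x$. The edges which begin or end at
$\lambda$ correspond to the squares in (1.1), so they have distinct contents.

We write a bumping scheme as a family of bijections
$$
\beta_\lambda:\Rem(\lambda)\cup\{*\}\longrightarrow\Add(\lambda),
$$
one for each shape. The square $\ell(\lambda)=\beta_\lambda(*)$ is the {\it lone
square\/} of $\lambda$.

It is convenient to describe the algorithms by growth diagrams [4]. A {\it
growth diagram\/} is a rectangular grid of cells with a shape at each vertex.
Some cells contain a cross, at most one in each row and column. Each unit
segment, read rightward or upward, is either {\it trivial}, joining equal
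shapes, or carries an edge of the Young lattice. A cell with the shape $\kappa$
at its lower left corner obeys the following rules.
\begin{enumerate}
\item[(G1)] If it has a cross, its bottom and left sides are trivial, and its
top and right sides both carry $\kappa\to\kappa+\ell(\kappa)$.
\item[(G2)] If its bottom and left sides both carry $\kappa\to\lambda=\kappa+x$,
its top and right sides both carry $\lambda\to\lambda+\beta_\lambda(x)$. We say
that $x$ is {\it bumped}.
\item[(G3)] Otherwise its top adds the same square as its bottom, and its right
side adds the same square as its left side. A side opposite a trivial side is
trivial.
\end{enumerate}
The top and right sides of a cell determine the other two sides and the presence
of a cross, so the rules can be run backward. A row or column with no cross
which begins with a trivial segment merely copies shapes. It may be deleted or
inserted at will.

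A tableau $S$ with distinct entries is a chain of edges starting at
$\varnothing$. To insert a new letter $a$, write this chain up the left side of
a single column of cells with trivial bottom, with a trivial segment and a cross
at the place which $a$ takes among the entries. The right side is then the
tableau $\phi(S,a)$. This is the insertion of [6, Prop.~2].

For $\sigma\in S_n$, take an $n\times n$ grid with $\varnothing$ along the bottom
and left, and put a cross in column $j$ and row $\sigma_j$ for each $j$. The
right and top boundaries are standard tableaux $P(\sigma)$ and $Q(\sigma)$, and
$$
\rho:\sigma\longmapsto(P(\sigma),Q(\sigma))
$$
is the bijection of [6]. Reflecting the diagram shows that
$P(\sigma^{-1})=Q(\sigma)$.

A {\it signed alphabet\/} is a set $\{1,\ldots,N\}$ whose letters are declared
even or odd in any manner. A {\it tableau\/} over it is a chain
$\varnothing=\lambda^0\subseteq\cdots\subseteq\lambda^N$ in which
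$\lambda^b/\lambda^{b-1}$, the set of squares containing $b$, is a horizontal
strip for even $b$ and a vertical strip for odd $b$. Its {\it weight\/} lists the
multiplicities of the letters. When all letters are even, these are the
column-strict tableaux.

A chain of edges is {\it increasing\/} or {\it decreasing\/} if its contents are.
We use the same words for a line of a growth diagram, ignoring trivial segments.
An increasing chain is the same thing as a horizontal strip added from left to
right, and a decreasing chain is a vertical strip added from bottom to top.
Numbering each strip of a tableau $P$ in this order gives its {\it
standardization\/} $\std P$.

Finally, let $M=(M_{ab})$ be a matrix of nonnegative integers with sum $n$, whose
rows and columns are indexed by two signed alphabets. We call $M$ {\it
admissible\/} if $M_{ab}\le1$ whenever $a$ and $b$ have opposite parity. Cut the
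$n\times n$ grid into blocks whose heights, from the bottom, are the row sums of
$M$, and whose widths are its column sums. A {\it refinement\/} of $M$ is a
permutation $\sigma$ having $M_{ab}$ crosses in block $(a,b)$. It is {\it good\/}
if
\begin{equation}
\rho(\sigma)=(\std P,\std Q)\tag{1.2}
\end{equation}
for tableaux $P,Q$ whose weights are the row and column sums of $M$.
Equivalently, the stretch of the right or top boundary belonging to each even
letter is increasing, and that belonging to each odd letter is decreasing. A
word is a matrix with all column sums equal to $1$, and its refinements are the
ways of breaking its ties.

\section{Results}

Fix an arbitrary bumping scheme. Let $S$ be a tableau and $a$ a letter. A {\it
labelling\/} of $(S,a)$ attaches distinct subscripts to the copies of each
letter, the new copy of $a$ included, so that the rows and columns of $S$ become
strictly increasing. After labelling we can apply $\phi$ and erase the
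subscripts. The result need not be a tableau, and different pairs may give the
same result. Our first task is to choose labellings which avoid both
difficulties.

We treat one letter at a time. For a horizontal strip $\lambda/\mu$, put
\begin{align*}
\In(\mu,\lambda)&=\{*\}\cup\{r\in\Rem(\mu):\lambda/(\mu-r)
\text{ is a horizontal strip}\},\\
\Out(\mu,\lambda)&=\{d\in\Add(\lambda):(\lambda+d)/\mu
\text{ is a horizontal strip}\}.
\end{align*}
The first set consists of $*$ and the squares $(i,\mu_i)$ with
$\mu_i>\lambda_{i+1}$. The second consists of $(1,\lambda_1+1)$ and the squares
$(i+1,\lambda_{i+1}+1)$ with $\mu_i>\lambda_{i+1}$. Thus they have the same size.

A {\it route\/} from $r\in\In(\mu,\lambda)$ to $d\in\Out(\mu,\lambda)$ consists
of shapes
$$
\mu\subseteq\eta_0\subset\eta_1\subset\cdots\subset\eta_t\subseteq\lambda
$$
and a sequence $r=z_0,z_1,\ldots,z_{t+1}=d$ such that
$$
z_s\in\Rem(\eta_s)\cup\{*\}\quad\text{and}\quad z_{s+1}=\beta_{\eta_s}(z_s)
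\qquad(0\le s\le t).
$$

Every route is the bump path for some labelling. Indeed,
$\eta_{s-1}\subseteq\eta_s-z_s$ for $1\le s\le t$. We can therefore list the
squares of $\lambda/\mu$ so that adding them to $\mu$ in turn gives a chain of
shapes through all the $\eta_s$, which arrives at $\eta_s$ by adding $z_s$ when
$s\ge1$. Put $r$ into this list just after the squares of $\eta_0/\mu$.

If $r$ is a square, the new list describes a chain from $\mu-r$ to $\lambda$,
because $r$ is removable from $\eta_0$. Write it up the left side of a column of
cells whose bottom is $\mu-r\to\mu$. If $r=*$, use a trivial bottom and read $*$
as a cell with a cross. In either case the horizontal segments add
$z_1,z_2,\ldots$ in succession, and the top of the column carries
$\lambda\to\lambda+d$.

\begin{prop}
For every bumping scheme and every horizontal strip $\lambda/\mu$, there is a
bijection $B_{\mu,\lambda}:\In(\mu,\lambda)\to\Out(\mu,\lambda)$ such that each
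$r$ has a route to $B_{\mu,\lambda}(r)$. The bijection and the routes can be
found in time polynomial in $|\lambda|$, an evaluation of $\beta$ counting as one
step.
\end{prop}

\begin{proof}
We verify Hall's condition. Let $X\subseteq\In(\mu,\lambda)$. For
$\mu\subseteq\eta\subseteq\lambda$ put
$$
Z(\eta)=\bigl(X\cup(\eta/\mu)\bigr)\cap\bigl(\Rem(\eta)\cup\{*\}\bigr).
$$
Start with $\eta=\mu$. As long as some $z\in Z(\eta)$ has
$\beta_\eta(z)\in\lambda$, add the square $\beta_\eta(z)$ to $\eta$. From now on
let $\eta$ be the shape at which this process stops.

Each square of $\eta/\mu$ was obtained, at an earlier shape, as the image of an
element of $X$ or of a square added still earlier. Tracing back, we obtain a
route from an element of $X$ to each square of
$\beta_\eta(Z(\eta))\cap\Out(\mu,\lambda)$. We must show that there are at least
$|X|$ such squares.

Call row $i$ {\it tight\/} if $\lambda_{i+1}=\mu_i<\eta_i$, and let $q$ be the
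number of tight rows. A tight row contains no element of $X$. Suppose that row
$i$ is tight or contains an element of $X$. Then
$\eta_i>\lambda_{i+1}\ge\eta_{i+1}$, so the last square of this row of $\eta$ is
removable. That square lies in $\eta/\mu$ or in $X$, and hence in $Z(\eta)$. Also
$*\in Z(\eta)$ if $*\in X$. Therefore
$$
|\beta_\eta(Z(\eta))|=|Z(\eta)|\ge|X|+q .
$$

Every square of $\beta_\eta(Z(\eta))$ is addible to $\eta$ and lies outside
$\lambda$. It is thus either $(1,\lambda_1+1)$, or $(i+1,\lambda_{i+1}+1)$ for
some $i$ with $\lambda_{i+1}<\eta_i$. Since $\lambda_{i+1}\le\mu_i$, it can fail
to belong to $\Out(\mu,\lambda)$ only if it is of the second kind and row $i$ is
tight. At most $q$ squares are lost in this way. Hall's condition follows.

To find the matching, keep a list of pairs $(r,d)$ for which a route is known,
initially empty. If the list contains no perfect matching, the augmenting path
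algorithm returns a set $X$ violating Hall's condition for the list. The process
above, which adds at most $|\lambda/\mu|$ squares, then supplies a new pair and
its route. This happens at most $|\In(\mu,\lambda)|^2$ times.
\end{proof}

Applying Proposition~1 to the conjugate scheme gives the same statement for
vertical strips. We fix the bijections and routes of both kinds by running the
procedure deterministically.

\begin{thm}
Fix any bumping scheme and any signed alphabet. There is a choice of labelling
for every pair $(S,a)$ such that, for each shape $\lambda$, applying $\phi$ and
erasing the subscripts is a bijection
$$
\Phi:\{(S,a):\sh(S)=\lambda\}\longrightarrow
\{\text{tableaux }T:\sh(T)=\lambda+x\text{ for some }x\in\Add(\lambda)\}.
$$
Repeated insertion by $\Phi$ gives a weight-preserving bijection from words of
length $n$ to pairs $(P,Q)$ of the same shape of size $n$, where $P$ is a tableau
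and $Q$ is standard. This bijection agrees with $\rho$ on permutations. It and
its inverse are computable in time polynomial in $n$, an evaluation of $\beta$
counting as one step.
\end{thm}

\begin{proof}
Let $S$ be the chain $\lambda^0\subseteq\cdots\subseteq\lambda^N$. We construct
the chain $\nu^0\subseteq\cdots\subseteq\nu^N$ of $T$. Put $\nu^b=\lambda^b$ for
$b<a$, and $d_{a-1}=*$. For $b=a,\ldots,N$ put $\nu^b=\lambda^b+d_b$, where $d_b$
is defined as follows. Strips are horizontal or vertical according to the parity
of $b$.
\begin{enumerate}
\item If $d_{b-1}$ is a square outside $\lambda^b$, let $d_b=d_{b-1}$.
\item Otherwise $\lambda^b/\nu^{b-1}$ is a strip and
$d_{b-1}\in\In(\nu^{b-1},\lambda^b)$. Let
$d_b=B_{\nu^{b-1},\lambda^b}(d_{b-1})$.
\end{enumerate}
In case (1), $\nu^b/\nu^{b-1}$ has the same squares as
$\lambda^b/\lambda^{b-1}$. In case (2) it is a strip by the definition of $\Out$.
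So $T$ is a tableau. Label the copies of $b$ by the list attached to the chosen
route in case (2), and as in $\std S$ for all other letters. Stacking the columns
of cells for the successive letters shows that $\phi$ produces $T$.

Conversely, let $T$ and $\lambda=\lambda^N=\nu^N-d_N$ be given. We work downward.
Suppose that $\lambda^b=\nu^b-d_b$ is known. If $d_b\in\nu^{b-1}$, only case (1)
is possible, and $d_{b-1}=d_b$. If $d_b\notin\nu^{b-1}$, only case (2) is
possible. Here $d_b\in\Out(\nu^{b-1},\lambda^b)$, and $d_{b-1}$ must be its
preimage under $B_{\nu^{b-1},\lambda^b}$. When $d_{b-1}$ is a square, we put
$\lambda^{b-1}=\nu^{b-1}-d_{b-1}$ and continue. When $d_{b-1}=*$, we put $a=b$ and
$\lambda^c=\nu^c$ for all $c<b$. This happens at the latest when $b=1$, since
$\nu^0=\varnothing$. At each step $\lambda^b/\lambda^{b-1}$ is a strip of the
required kind. Thus $T$ has exactly one preimage of shape $\lambda$.

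For a word, let $Q$ record the successive shapes. It specifies $\lambda$ at each
stage, so all the insertions can be undone. The last two assertions follow from
the construction and Proposition~1.
\end{proof}

As an example, take the scheme of [6, Fig.~4], in which the $j$th lowest
removable square goes to the $j$th highest addible square. The word $3312$ has
the two refinements $3412$ and $4312$, and
\begin{equation}
P(3412)=P(4312)=\begin{array}{cc}4\\3\\1&2\end{array}.\tag{2.1}
\end{equation}
So no permanent way of breaking the tie gives a column-strict tableau. Inserting
the first three letters of $3_13_212$ leaves $3_1$ in the second row and $3_2$ in
the first. If we exchange these subscripts before the last insertion, we get
$$
\phi\left(\begin{array}{cc}3_2\\1&3_1\end{array},\ 2\right)
=\begin{array}{cc}3_1&3_2\\1&2\end{array},
$$
which becomes column-strict when the subscripts are erased.

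The same example shows that Theorem~1 does not extend to matrices. Consider the
two-line array with top row $1233$ and bottom row $3412$. The letters to be
inserted are distinct, so our only freedom is the order of the last two. Taking
inverses in (2.1), we see that both $Q(3412)$ and $Q(3421)$ have their last two
entries in the same column.

We therefore ask which schemes do admit good refinements. Color the edges of the
Young lattice with two colors $L$ and $R$, subject to one condition.
\begin{enumerate}
\item[(O1)] Among the edges which begin or end at any one shape, each $L$ edge
has smaller content than each $R$ edge.
\end{enumerate}
Equivalently, the $L$ edges form an order ideal in the partial order generated
by the relations $e\prec f$, where $e$ and $f$ share a shape and $e$ has the
smaller content.

Given such a coloring and a shape $\lambda$, use the notation (1.1). There is an
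$h$ such that $\lambda-r_i\to\lambda$ is $L$ exactly when $i\le h$. Define
\begin{equation}
\beta_\lambda(r_i)=\begin{cases}a_{i-1}&\text{if }i\le h,\\
a_i&\text{if }i>h,\end{cases}
\qquad\qquad\ell(\lambda)=a_h.\tag{2.2}
\end{equation}
We call the schemes obtained in this way {\it ordered}. Coloring every edge $L$
gives row insertion, and coloring every edge $R$ gives column insertion. Two
further properties follow at once from (O1) and (2.2).
\begin{enumerate}
\item[(O2)] An edge which begins or ends at $\lambda$, and whose square $x$ is
not $\ell(\lambda)$, is $L$ if and only if $x<\ell(\lambda)$.
\item[(O3)] The edges $\lambda-x\to\lambda$ and
$\lambda\to\lambda+\beta_\lambda(x)$ have the same color.
\end{enumerate}

\begin{thm}
The following conditions on a bumping scheme are equivalent.
\begin{enumerate}
\item[(a)] The scheme is ordered.
\item[(b)] For every $n\ge2$, each rearrangement of the word
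$1,2,\ldots,n-1,n-1$, with all letters declared even, has a good refinement.
\item[(c)] For any two signed alphabets, each admissible matrix has exactly one
good refinement, and no other matrix has any.
\end{enumerate}
When they hold, the map $M\mapsto(P,Q)$ defined by {\rm(1.2)} is a bijection from
admissible matrices to pairs of tableaux of the same shape. The weights of $P$
and $Q$ are the row and column sums of $M$, and transposing $M$ exchanges $P$
and~$Q$.
\end{thm}

Clearly (c) implies (b). The other two implications occupy the next four
propositions.

\begin{prop}
A scheme satisfying {\rm(b)} is ordered.
\end{prop}

\begin{proof}
Write $(\lambda;x,y)$ for a chain $\lambda\to\lambda+x\to\lambda+x+y$. Call two
such chains {\it partners\/} if they are the last two steps of $Q(\sigma)$ and
$Q(\sigma')$, where $\sigma'$ is $\sigma$ with its last two letters exchanged.

Conjugating both tableaux shows that the last two steps of $P(\sigma)$ are
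increasing for exactly half of all $\sigma\in S_n$. Hence each of the $n!/2$
words in (b) has exactly one good refinement. Passing to inverses, we conclude
that {\it of two partners, one is increasing and the other decreasing}.

We need two sources of partners.

\smallskip
(i) {\it Let $x\in\Add(\lambda)$. Then $(\lambda;x,\ell(\lambda+x))$ is a partner
of $(\lambda;\ell(\lambda),x)$ if $x\ne\ell(\lambda)$, and of
$(\lambda;x,\beta_{\lambda+x}(x))$ if $x=\ell(\lambda)$.}

To see this, choose a permutation whose $Q$ tableau ends with
$\lambda\to\lambda+x$. Put a new largest letter in the last or the next to last
position, and apply (G1)--(G3) to the top row.

\smallskip
(ii) {\it Let $y=\beta_{\lambda+x}(x)$. If $(\lambda;x,y)$ and $(\lambda;x,v)$
are partners, then so are $(\lambda+x;y,\beta_{\lambda+x+y}(y))$ and
$(\lambda+x;y,v)$.}

Here $v\ne y$, since partners have opposite directions. Let the given partners
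come from the permutations $uab$ and $uba$ in $S_n$, where $a,b$ are letters. Add
$n+1$ to the insertion tableau of $u$ in the square $x$. The result is the
insertion tableau of some word $u'$ with distinct letters. Below the top row, the
last two columns of the diagrams of $u'ab$ and $u'ba$ are those of $uab$ and
$uba$. In the top row, the first of these two cells bumps $x$ to $y$. The second
bumps $y$ in one diagram and leaves $v$ unchanged in the other. This proves (ii).

\smallskip
Now color the edge $\mu-x\to\mu$ with $L$ if $x<\ell(\mu)$, and with $R$
otherwise. By (i), for $x\in\Add(\lambda)$ other than $\ell(\lambda)$ we have
$$
x<\ell(\lambda+x)\iff x<\ell(\lambda).
$$
So this coloring satisfies (O2), and therefore (O1).

It remains to prove (2.2). Let $x\in\Rem(\mu)$. Applying the inverses of the maps
$\beta$ until we reach $*$, we obtain shapes $\nu_0,\ldots,\nu_t=\mu$ with
$$
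\nu_j=\nu_{j-1}+x_j,\qquad x_1=\ell(\nu_0),\qquad
x_{j+1}=\beta_{\nu_j}(x_j),\qquad x_t=x.
$$
Put $v=\ell(\nu_1)$. By (i) and (ii), the chains $(\nu_{j-1};x_j,x_{j+1})$ and
$(\nu_{j-1};x_j,v)$ are partners for $1\le j\le t$. Thus the content of $x_j$
lies strictly between those of $v$ and $x_{j+1}$.

If $x_1<v$, it follows that $v>x_1>\cdots>x_{t+1}$. The edge $\nu_0\to\nu_1$ is
then $L$, and by (O1) so is each later edge of the chain. If $x_1>v$, the $x_j$
increase and all these edges are $R$. Hence $\beta_\mu(x)<x$ when $\mu-x\to\mu$
is $L$, and $\beta_\mu(x)>x$ when it is $R$. Since $\beta_\mu$ is injective, this
forces in turn $r_1\mapsto a_0$, $r_2\mapsto a_1,\ldots$ for the $L$ edges, and
$r_k\mapsto a_k$, $r_{k-1}\mapsto a_{k-1},\ldots$ for the $R$ edges.
\end{proof}

From now on the scheme is ordered. In a growth diagram we prescribe a {\it
direction}, increasing or decreasing, for the horizontal lines, and one for the
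vertical lines. A line is {\it monotone\/} if it has its prescribed direction.
When that direction is increasing, we call the $L$ edges on the line {\it
early\/} and the $R$ edges {\it late}. When it is decreasing, we exchange these
names. By (O1), the early edges on a monotone line precede the late ones.

Conjugating all shapes and exchanging $L$ with $R$ gives another ordered scheme
and reverses both directions. We may also reflect a diagram, so the next
proposition applies to columns as well as rows.

\begin{prop}
Consider a growth diagram with one row.
\begin{enumerate}
\item If there is no cross, the top is monotone if and only if the bottom is.
\item If there is a cross, the top is monotone if and only if the bottom is
monotone, its edges before the cross are early, and its edges after the cross
are late.
\end{enumerate}
\end{prop}

\begin{proof}
We may take the direction to be increasing, and delete the cells which have a
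trivial bottom and no cross. Consider two adjacent cells without crosses. Let
their bottom be $(\lambda;x,y)$, and let their top add $x'$ and $y'$. We claim
that $x'<y'$ if and only if $x<y$. The squares are unchanged unless the left side
of the first cell adds $x$ or $y$.

Suppose it adds $y$. Then $x$ and $y$ are both removable from
$\mu=\lambda+x+y$, and $x'=x$, $y'=\beta_\mu(y)$. By (2.2) no removable square of
$\mu$ lies between $y$ and $y'$, so the claim holds.

Suppose it adds $x$. Then $x'=\beta_{\lambda+x}(x)$, and no addible square of
$\lambda+x$ lies between $x$ and $x'$. If $y\ne x'$, then $y'=y$ and the claim
holds. If $y=x'$, then $y$ is bumped in turn. By (O3) the move from $x'=y$ to
$y'$ has the same direction as the move from $x$ to $y$. This proves the claim,
and with it (1).

Now let there be a cross, with $\eta$ at its lower left corner. By the claim,
consecutive squares on the same side of the cross keep their order. Let
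$\eta-x\to\eta$ and $\eta\to\eta+y$ be the bottom edges next to the cross, when
they exist. The top adds $x,\ell(\eta),y'$ at these places. Here $y'=y$ unless
$y=\ell(\eta)$, in which case $y'=\beta_{\eta+y}(y)$. By (O2) and (2.2), we have
$x<\ell(\eta)$ exactly when the first edge is $L$, and $\ell(\eta)<y'$ exactly
when the second is $R$. These two conditions imply $x<y$ by (O1). Since early
edges precede late ones on a monotone line, (2) follows.
\end{proof}

We next study a single block. Let $X$ and $Y$ be chains of edges starting at the
same shape, monotone for the horizontal and vertical directions respectively. An
{\it $m$-filling\/} of $(X,Y)$ is a growth diagram with $m$ crosses whose bottom
and left boundaries are $X$ and $Y$, each with $m$ trivial segments inserted. The
rows and columns of these segments are called {\it new}, and each contains one
cross. The other rows and columns are {\it old}.

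A filling is {\it good\/} if its top and right boundaries are monotone. By
Proposition~3, all lines of a good filling are monotone, and a filling is good if
and only if every cross satisfies the following condition.
\begin{enumerate}
\item[(W)] On each of the two lines through the lower left corner of the cross,
the edges before the cross are early and the edges after it are late.
\end{enumerate}
In particular the unique $0$-filling, which we denote by $D(X,Y)$, is good. Call
one of its vertices a {\it sink\/} if, on both lines through it, the edges before
it are early and those after it are late.

\begin{prop}
$D(X,Y)$ has exactly one sink.
\end{prop}

\begin{proof}
We use an Euler characteristic count. Orient early segments rightward or upward,
and late segments leftward or downward. Since all lines are monotone, each vertex
has at most one outgoing horizontal segment and at most one outgoing vertical
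segment. Let $V_i$ be the number of vertices with $i$ outgoing segments. Then
$V_0$ counts the sinks.

Each cell has two opposite sides of the same color. In case (G2) this is (O3). In
case (G3), two opposite sides add $x$ and the other two add $y$, where $x<y$. If
a side adding $x$ is $R$, then both sides adding $y$ are $R$ by (O1). Otherwise
both sides adding $x$ are $L$.

Two opposite sides of each cell therefore point the same way. It follows that the
cell has exactly one corner from which both of its sides point away. Conversely,
a vertex with two outgoing segments is such a corner for exactly one cell. So
there are $V_2$ cells and $V_1+2V_2$ segments, and Euler's formula gives
$$
1=(V_0+V_1+V_2)-(V_1+2V_2)+V_2=V_0 .
$$
\end{proof}

\begin{prop}
If the two directions agree, $(X,Y)$ has exactly one good $m$-filling for every
$m\ge0$. If they differ, it has exactly one for $m=0$ and for $m=1$, and none for
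$m\ge2$.
\end{prop}

\begin{proof}
Write $D=D(X,Y)$. Say that a cross is {\it at\/} the vertex $(i,j)$ of $D$ if it
has $i$ old columns to its left and $j$ old rows below it. When $m=1$, the two
lines in (W) are lines of $D$, apart from trivial segments. So a $1$-filling is
good exactly when its cross is at the sink. This settles $m\le1$.

\smallskip
{\it Uniqueness.} Let $c$ be the lowest cross of a good filling, and let it be at
$(i,j)$. We show that $(i,j)$ is the sink. Below the row of $c$ the filling
agrees with $D$, so (W) gives the required conditions to the left of, to the
right of, and below $(i,j)$. If there is a $(j+1)$st old row, we must also show
that the edge $f$ of $D$ from $(i,j)$ to $(i,j+1)$ is late.

Consider the crosses below that old row. They occupy consecutive new rows,
starting with the row of $c$. A new row copies all horizontal edges to the left
of its cross, and the edges in the first $i$ old columns are early at the height
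of~$c$. By (W) and induction, all these crosses lie to the right of those
columns. The leftmost of them is therefore also at $(i,j)$. No cross lies both to
its left and below the $(j+1)$st old row. Hence the vertical line along its left
side carries $f$ in that row, and $f$ is late by (W).

Now delete the row of $c$ and all rows below it. What remains is a good
$(m-1)$-filling of a pair $(X',Y')$. Here $Y'$ is $Y$ without its first $j$
edges, and $X'$ is the line just above the cross in the good $1$-filling. The
column of $c$ has become the $(i+1)$st old column, so the smaller filling
determines the original one. Uniqueness follows by induction on $m$.

For the rest of the proof let $(i,j)$ be the sink of $D$, let $\eta$ be its
shape, and let $e$ be the edge $\eta\to\eta+\ell(\eta)$. The chain $X'$ begins
with $i$ early edges followed by~$e$.

\smallskip
{\it Equal directions.} We may assume both are increasing. Take the good
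$1$-filling up to and including the row of its cross $c$. Above it put the good
$(m-1)$-filling of $(X',Y')$, which exists by induction, and prolong the new
columns of the latter downward. The top boundary is increasing. So are the part
of the right boundary above the row of $c$ and the part up to and including that
row. It remains to compare the row of $c$ with the next row, if there is one. By
Proposition~3, applied to the columns of this strip of two rows, it suffices to
check the vertical part of (W), within the strip, at its rightmost cross.

\smallskip\noindent
{\it Case I: The next row is old.} The edge to be checked is $f$. It is late
because $(i,j)$ is the sink.

\smallskip\noindent
{\it Case II: The next row has a cross $c'$ to the left of $c$.} By (W) for the
upper filling, $c'$ comes after the first $i$ edges of $X'$, and $e$ is $R$. Thus
the lower left corner of $c'$ has shape $\eta$, and its right side carries $e$.
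Any columns between $c'$ and $c$ are trivial at this height. So the edge to be
checked above $c$ is $e$, which is late.

\smallskip\noindent
{\it Case III: The next row has a cross $c'$ to the right of $c$.} Now $e$ is
$L$. The bottom edges to the right of $c$ are $R$ and form an increasing chain
from $\eta$. By (O1) their squares all exceed $\ell(\eta)$. So nothing is bumped
in the row of $c$, and each vertical segment to the right of $c$ in this row adds
$\ell(\eta)$. The edge $g$ to be checked is the one among these which ends at the
lower left corner of $c'$. The last edge of $X'$ before $c'$ ends at the same
shape. It is $L$, and its content is at least that of $\ell(\eta)$. By (O1), $g$
is $L$, hence early.

\smallskip
{\it Opposite directions.} Suppose there is a good filling with $m\ge2$. The
color of $e$ is late for one direction and early for the other. Reflecting if
necessary, assume that it is late horizontally. The first $i$ columns of
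$D(X',Y')$ agree with those of $D$ above height $j$, so the sink of $D(X',Y')$ is
$(i,0)$. By the uniqueness argument, the second lowest cross is at this vertex.
It is thus placed as $c'$ is in Case~II, and $e$ occurs above $c$ on the vertical
line along the left side of $c$. But $e$ is early vertically, which contradicts
(W).
\end{proof}

\begin{proof}[Proof of Theorem 2]
We prove that (a) implies (c). Take the growth diagram of a refinement of $M$. In
block $(a,b)$, delete the rows whose crosses lie to the right of the block and
the columns whose crosses lie above it. These only copy shapes. What is left is
a diagram with $M_{ab}$ crosses, whose other rows and columns begin with
nontrivial segments. Conversely, a family of such diagrams, matching along their
common boundaries up to trivial segments, comes from exactly one refinement.
Indeed, as we pass through the blocks from left to right, each diagram specifies
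how its new rows are interleaved with the earlier rows of the same letter. The
same holds for columns from bottom to top.

Give each block the directions prescribed by the parities of its two letters.
Apply Proposition~3 to the columns belonging to one letter, working down from the
top boundary, and likewise to the rows belonging to one letter. We find that the
refinement is good if and only if the diagram in every block is a good filling.
Now construct the blocks in turn, starting at the lower left. By Proposition~5
there is exactly one choice at each step if $M$ is admissible. Otherwise there is
a step with no choice. This proves (c).

For fixed row and column sums, $\rho$ matches the good refinements of all
matrices with the pairs $(\std P,\std Q)$ of those weights. By (c),
$M\mapsto(P,Q)$ is therefore a bijection. Finally, reflecting the good refinement
of $M$ gives a good refinement of the transpose of $M$, and exchanges $P$ and
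$Q$.
\end{proof}

The proof is constructive: within each block, the crosses are placed one at a
time at the current sink. Each ordered scheme thus gives a bijective proof of
(I.3), of the dual Cauchy identity, and of their common generalization to signed
alphabets. Suppose all letters are even. For row insertion the sink is always the
upper right corner, and we recover Knuth's correspondence. For column insertion
it is the lower left corner, and we recover Burge's.

For words the rule is particularly simple. The copies of an even letter $a$ in
the current tableau form an increasing chain of edges. By Proposition~3, a new
copy of $a$ must be ranked after those whose edges are $L$ and before those whose
edges are $R$. For example, color an edge $L$ exactly when its content is at most
$0$. The good refinement of the word $1111$ is then $1432$, and the successive
insertion tableaux are the single rows $1$, $14$, $134$ and $1234$.

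Ordered schemes are plentiful. The coloring can be read off from the scheme, so
they form a distributive lattice under union and intersection of their sets of
$L$ edges. Fix an integer $t$, and color the edges of content less than $t$ with
$L$ and those of content greater than $t$ with $R$. No two edges of content $t$
share a shape, so these may be colored arbitrarily. This already gives continuum
many ordered schemes.

They are numerous for fixed $n\ge2$ as well. Let $p(n)$ be the number of
partitions of~$n$. For some $t$, at least $p(n-1)/(2n)$ shapes of size $n-1$ have
a removable square of content $t$. The values of $\rho$ on permutations ending in
$n$ determine the lone squares of these shapes, and hence the colors of the
corresponding edges. So the number $K_n$ of distinct bijections on $S_n$ which
come from ordered schemes satisfies
$$
2^{\,p(n-1)/(2n)}\le K_n\le (n!)^{\,n\,p(n)} .
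$$
The upper bound holds even for the family of all schemes, since only the
$\beta_\lambda$ with $|\lambda|<n$ are used. In particular
$\log\log K_n\sim\log p(n)$, just as for the full family.

Theorem~2 refers to the usual standardization of tableaux. One could also break
ties permanently while allowing the equal letters of the output to be numbered in
any order. Example (2.1) shows that some schemes fail even this weaker
requirement, and we have not classified those which meet it.

\section*{References}

\begin{enumerate}

\item[{[1]}] Berele, A., and Remmel, J.~B., ``Hook Flag Characters and Their
Combinatorics,'' J.~Pure Appl.~Algebra, {\bf 35}, 225--245 (1985).

\item[{[2]}] Borodin, A., and Petrov, L., ``Nearest Neighbor Markov Dynamics on
Macdonald Processes,'' Adv.~Math., {\bf 300}, 71--155 (2016); arXiv:1305.5501.

\item[{[3]}] Burge, W.~H., ``Four Correspondences between Graphs and Generalized
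Young Tableaux,'' J.~Combin.~Theory Ser.~A, {\bf 17}, 12--30 (1974).

\item[{[4]}] Fomin, S., ``Schensted Algorithms for Dual Graded Graphs,''
J.~Algebraic Combin., {\bf 4}, 5--45 (1995).

\item[{[5]}] Fomin, S., ``Schur Operators and Knuth Correspondences,''
J.~Combin.~Theory Ser.~A, {\bf 72}, 277--292 (1995).

\item[{[6]}] Garsia, A.~M., and McLarnan, T.~J., ``Robinson-Schensted Algorithms
Obtained from Tableau Recursions'' (1987); arXiv:2201.12908.

\item[{[7]}] Hall, P., ``On Representatives of Subsets,'' J.~London Math.~Soc.,
{\bf 10}, 26--30 (1935).

\item[{[8]}] Knuth, D.~E., ``Permutations, Matrices, and Generalized Young
Tableaux,'' Pacific J.~Math., {\bf 34}, 709--727 (1970).

\item[{[9]}] Krattenthaler, C., ``Growth Diagrams, and Increasing and Decreasing
Chains in Fillings of Ferrers Shapes,'' Adv.~in Appl.~Math., {\bf 37}, 404--431
(2006).

\item[{[10]}] van Leeuwen, M.~A.~A., ``Spin-Preserving Knuth Correspondences for
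Ribbon Tableaux,'' Electron.~J.~Combin., {\bf 12}, R10 (2005).

\item[{[11]}] Muth, R., ``Super RSK Correspondence with Symmetry,''
Electron.~J.~Combin., {\bf 26}, P2.27 (2019).

\item[{[12]}] Roby, T., ``Applications and Extensions of Fomin's Generalization
of the Robinson-Schensted Correspondence to Differential Posets''
(M.I.T.~Thesis, 1991).

\item[{[13]}] Schensted, C., ``Longest Increasing and Decreasing Subsequences,''
Canad.~J.~Math., {\bf 13}, 179--191 (1961).

\item[{[14]}] Schreier-Aigner, F., ``Growth Diagram Proofs for the Littlewood
Identities,'' arXiv:2404.04014 (2024).

\end{enumerate}

\end{document}
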